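\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\Ff{{\mathcal F}}
\def\Gg{{\mathcal G}}

\begin{document}

\title[A self-centralizing subgroup for fusion systems]{A self-centralizing characteristic subgroup for $\Sigma_4$-free fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onofrei and Stancu showed that Stellmacher's characteristic subgroup of a $2$-group $S$ is normal in every $\Sigma_4$-free fusion system on $S$. We give a shorter proof. A Frattini argument in finite groups shows that Stellmacher's theorem also holds for a self-centralizing subgroup. The passage to fusion systems then takes place entirely among centric subgroups, without quotient systems or centralizer systems. The same proof covers odd primes.
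\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

Glauberman's $ZJ$-theorem \cite{gl68} produces a normal subgroup of a finite group from its Sylow subgroup alone. A finite group $G$ has {\it characteristic $p$} if $C_G(O_p(G))\le O_p(G)$, and it is {\it $H$-free} if none of its sections is isomorphic to $H$. Let $Qd(p)$ be the semidirect product of $SL(2,p)$ with its natural module, so that $Qd(2)$ is the symmetric group $\Sigma_4$. For a finite $p$-group $S$, write $\Gg(S)$ for the class of $Qd(p)$-free finite groups of characteristic $p$ which contain $S$ as a Sylow $p$-subgroup. The $ZJ$-theorem for odd $p$, and Stellmacher's theorem \cite{st96} for $p=2$, give the following; see the Appendix.

\medskip
\noindent{\it Theorem (Glauberman, Stellmacher): Every finite $p$-group $S\ne1$ has a characteristic subgroup $W(S)\ne1$ which is normal in all members of $\Gg(S)$.}
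\medskip

Kessar and Linckelmann \cite{kl} defined $H$-free fusion systems (see Definition \ref{free}) and carried this result over to fusion systems for odd $p$. The prime $2$ was treated by Onofrei and Stancu. Our aim is a simpler proof of their main result \cite[Theorem 1.1]{os}:

\begin{thm}[Onofrei--Stancu]\label{main}
Every finite $2$-group $S\ne1$ has a characteristic subgroup $W(S)\ne1$ such that $\Ff=N_\Ff(W(S))$ for all $\Sigma_4$-free fusion systems $\Ff$ on $S$. One may take $W(S)$ to be Stellmacher's subgroup.
\end{thm}

The argument does not depend on the prime or on the construction of $W(S)$. It gives the next statement, which also yields \cite[Theorem B]{kl} and \cite[Theorem 1.2]{os}.

\begin{thm}\label{allp}
Let $S$ be a finite $p$-group and let $W$ be a characteristic subgroup of $S$ which is normal in all members of $\Gg(S)$. Then $\Ff=N_\Ff(W)$ for all $Qd(p)$-free fusion systems $\Ff$ on $S$.
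\end{thm}

As in \cite{kl,os}, the theorem on finite groups is quoted, and the task is to pass from groups to fusion systems. The natural way to do so is to enlarge normalizers by replacing a subgroup $Q$ with $W(N_S(Q))$. However, the new subgroup need not be centric, and then no finite group is available to which the quoted theorem applies. The proof in \cite{os} therefore proceeds by induction over subsystems and quotient systems. It needs the inheritance of $H$-freeness by both \cite[Propositions 6.3 and 6.4]{kl}, the lifting of normalizers from a quotient \cite[Proposition 3.4]{kl}, a local criterion for control of fusion \cite[Proposition 5.3]{kl}, and the factorization $\Ff=\langle SC_\Ff(Q),N_\Ff(QC_S(Q))\rangle$ for $Q=O_p(\Ff)$. The lifting result and the factorization also underlie Glesser's shorter proof \cite{glesser} of the normal complement theorems of \cite{kl,os}, which we do not consider here.

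We use none of these five results. Instead we show that the {\it largest} subgroup $K(S)$ of $S$ which is normal in all members of $\Gg(S)$ contains its centralizer in $S$. Replacing $Q$ with $K(N_S(Q))$ then keeps us among the centric subgroups, and a single maximal choice of $Q$ proves the theorem. From the theory of fusion systems we quote only Alperin's fusion theorem and the existence of the groups which enter the definition of $H$-freeness.

The ingredients have precedents. Defining a subgroup by its normality in a whole class of groups is Stellmacher's device; see \cite[Section 9.4]{ks} and \cite[Section 4]{os}. Reaching a self-centralizing subgroup through centralizers and quotients is the idea behind Glauberman's subgroup $ZJ^*$ for odd primes \cite{gl68}, and our Frattini argument is the group theoretic counterpart of the factorization above. The enlargement of normalizers goes back to Alperin and Gorenstein \cite{ag}, and to \cite[Section 5]{kl} for fusion systems. The simplification comes from dealing with centralizers and quotients first, in finite groups, where $H$-freeness is inherited trivially.

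Section 2 fixes the terminology and Section 3 proves two elementary lemmas on fusion systems. The subgroup $K(S)$ is studied in Section 4, and both theorems are proved in Section 5. The Appendix states the results on finite groups that we quote.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on fusion systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite{os}, a fusion system is always saturated. Let $\Ff$ be a fusion system on a finite $p$-group $S$. A subgroup $Q$ of $S$ is
\begin{itemize}
\item[(i)] {\it fully normalized} if $|N_S(Q)|\ge|N_S(Q')|$ for each $\Ff$-conjugate $Q'$ of $Q$;
\item[(ii)] {\it fully centralized} if $|C_S(Q)|\ge|C_S(Q')|$ for each such $Q'$;
\item[(iii)] {\it centric} if $C_S(Q')\le Q'$ for each such $Q'$;
\item[(iv)] {\it radical} if $O_p(\Out_\Ff(Q))=1$.
\end{itemize}
Overgroups and $\Ff$-conjugates of centric subgroups are centric. We use the saturation axioms in the form of \cite[Definition 1.2]{blo}, writing $c_x$ for conjugation by $x$:
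\begin{itemize}
\item[(I)] If $Q$ is fully normalized, then $Q$ is fully centralized and $\Aut_S(Q)$ is a Sylow $p$-subgroup of $\Aut_\Ff(Q)$.
\item[(II)] If $\varphi\in\Hom_\Ff(Q,S)$ has fully centralized image, then $\varphi$ extends in $\Ff$ to
$N_\varphi=\{x\in N_S(Q)\mid \varphi c_x\varphi^{-1}\in\Aut_S(\varphi(Q))\}$.
\end{itemize}
Here are two standard consequences.

\begin{lem}\label{basic}
Let $Q\le S$.
\begin{itemize}
\item[a)] Some $\varphi\in\Hom_\Ff(N_S(Q),S)$ maps $Q$ onto a fully normalized subgroup.
\item[b)] If $Q$ is fully normalized and $C_S(Q)\le Q$, then $Q$ is centric.
\end{itemize}
\end{lem}

\begin{proof}
a) Take an $\Ff$-isomorphism $\varphi:Q\to Q'$ with $Q'$ fully normalized. By (I) and Sylow's theorem, after composing with an element of $\Aut_\Ff(Q')$ we have $\varphi\Aut_S(Q)\varphi^{-1}\le\Aut_S(Q')$. Then $N_\varphi=N_S(Q)$ and (II) applies.

b) If $Q'$ is $\Ff$-conjugate to $Q$, then (I) gives $|C_S(Q')|\le|C_S(Q)|=|Z(Q)|=|Z(Q')|$. Thus $C_S(Q')=Z(Q')$.
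\end{proof}

For any $Q\le S$, the {\it normalizer} $N_\Ff(Q)$ is the following subcategory of $\Ff$. Its objects are the subgroups of $N_S(Q)$, and its morphisms $P\to R$ are those which extend to an $\Ff$-morphism $PQ\to RQ$ mapping $Q$ onto $Q$. It contains the inclusions between its objects, and it is closed under restricting morphisms and inverting isomorphisms.

\begin{thm}[Alperin's fusion theorem, {\cite[Theorem A.10]{blo}}]\label{alperin}
Each isomorphism in $\Ff$ is a composite of isomorphisms $P_{i-1}\to P_i$, each of which is the restriction of an $\Ff$-automorphism of a centric subgroup containing $P_{i-1}$ and $P_i$.
\end{thm}

If $T$ is a Sylow $p$-subgroup of a finite group $L$, then $\Ff_T(L)$ denotes the fusion system on $T$ whose morphisms are given by conjugation in $L$.

\begin{thm}[{\cite[Proposition 4.3]{bcglo}}]\label{model}
Let $Q$ be centric and fully normalized, and put $T=N_S(Q)$. There is a finite group $L_Q$, unique up to isomorphism, with Sylow $p$-subgroup $T$ and such that
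$$Q\trianglelefteq L_Q,\qquad C_{L_Q}(Q)\le Q,\qquad N_\Ff(Q)=\Ff_T(L_Q).$$
\end{thm}

In particular $L_Q$ has characteristic $p$ and $L_Q/Q\cong\Out_\Ff(Q)$. So $Q$ is radical exactly when $Q=O_p(L_Q)$.

\begin{dfn}[\cite{kl,os}]\label{free}
The fusion system $\Ff$ is {\it $H$-free} if $L_Q$ is $H$-free whenever $Q$ is centric, radical and fully normalized.
\end{dfn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two lemmas on fusion systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Section 2. The first lemma allows a subgroup to be replaced by a conjugate.

\begin{lem}\label{transport}
Let $W\trianglelefteq S$ and $Q\le S$, and let $\varphi:N_S(Q)\to S$ be a morphism in $N_\Ff(W)$. If $N_\Ff(\varphi(Q))\subseteq N_\Ff(W)$, then $N_\Ff(Q)\subseteq N_\Ff(W)$.
\end{lem}

\begin{proof}
Let $\psi:P\to R$ be a morphism in $N_\Ff(Q)$, with an extension $\widehat\psi:PQ\to RQ$ preserving $Q$. As $PQ$ and $RQ$ lie in $N_S(Q)$, the morphism $\varphi\widehat\psi\varphi^{-1}$ is defined, and it preserves $\varphi(Q)$. Hence $\chi=\varphi\psi\varphi^{-1}:\varphi(P)\to\varphi(R)$ lies in $N_\Ff(\varphi(Q))\subseteq N_\Ff(W)$. Then $\psi=\varphi^{-1}\chi\varphi|_P$ lies in $N_\Ff(W)$ too.
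\end{proof}

The second lemma recognizes a centric subgroup from within a normalizer.

\begin{lem}\label{centric}
Let $Q$ be fully normalized and put $T=N_S(Q)$. If $X\trianglelefteq T$ and $C_T(X)\le X\le Q$, then $X$ is centric.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(a), choose $\varphi\in\Hom_\Ff(N_S(X),S)$ with $X'=\varphi(X)$ fully normalized. Note that $\varphi$ is defined on $T$. Put $Q'=\varphi(Q)$ and $D=C_S(X')$. We have $\varphi(T)\le N_S(Q')$, with equality because $Q$ is fully normalized. Therefore
$$N_D(Q')=D\cap\varphi(T)=\varphi(C_T(X))\le X'\le Q'.$$
Since $Q'$ normalizes $X'$, it normalizes $D$. So $DQ'$ is a $p$-group, in which the normalizer of $Q'$ is $N_D(Q')Q'=Q'$. This forces $DQ'=Q'$, and hence $D=N_D(Q')\le X'$. By Lemma \ref{basic}(b), $X'$ is centric, and so is its conjugate $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A self-centralizing subgroup of $S$}
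%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section concerns finite groups only.

\begin{dfn}
For a finite $p$-group $S$, let $K(S)$ be the product of all subgroups of $S$ which are normal in every member of $\Gg(S)$.
\end{dfn}

Thus $K(S)$ is the largest such subgroup. Let $\alpha\in\Aut(S)$ and $G\in\Gg(S)$. Renaming the elements of $G$ gives a group $G_0\in\Gg(S)$ and an isomorphism $G_0\to G$ extending $\alpha$, so $\alpha(K(S))\trianglelefteq G$. It follows that $K(S)$ is characteristic in $S$. By the theorem of Glauberman and Stellmacher (Theorem \ref{groups}),
\begin{equation}\label{positive}
K(S)=1\quad\text{only if}\quad S=1.
\end{equation}

To strengthen (\ref{positive}) we need a well-known property of groups of characteristic $p$.

\begin{lem}\label{charp}
Let $G$ have characteristic $p$, let $C\trianglelefteq G$ and let $Z$ be a $p$-subgroup of $Z(C)$. Then $C/Z$ has characteristic $p$.
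\end{lem}

\begin{proof}
Put $P=O_p(C)$, so that $P/Z=O_p(C/Z)$, and let $D/Z$ be the centralizer of $P/Z$ in $C/Z$. A $p'$-element $x$ of $D$ satisfies
$$[O_p(G),x]\le O_p(G)\cap C\le P,\qquad [P,x]\le Z,\qquad [Z,x]=1.$$
By coprime action (Lemma \ref{coprime}), $x$ centralizes $O_p(G)$. As $G$ has characteristic $p$, this gives $x=1$. So $D$ is a normal $p$-subgroup of $C$, and $D\le P$.
\end{proof}

\begin{prop}\label{selfcent}
For every finite $p$-group $S$ we have $C_S(K(S))\le K(S)$.
\end{prop}

\begin{proof}
Put $K=K(S)$, $R=C_S(K)$ and $Z=R\cap K=Z(K)$. Define $U\le R$ by
$$U/Z=K(R/Z).$$
We claim that $U$ is normal in every $G\in\Gg(S)$.

As $K\trianglelefteq G$, both $Z$ and $C=C_G(K)$ are normal in $G$. Moreover $Z\le Z(C)$, and $R=S\cap C$ is a Sylow $p$-subgroup of $C$. The group $C/Z$ is $Qd(p)$-free, being a section of $G$, and it has characteristic $p$ by Lemma \ref{charp}. Thus $C/Z\in\Gg(R/Z)$, and so $C$ normalizes $U$. The group $N_G(R)$ also normalizes $U$, because $U/Z$ is characteristic in $R/Z$. By the Frattini argument $G=C\,N_G(R)$, which proves the claim.

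Since $U$ does not depend on $G$, we get $U\le R\cap K=Z$. This says that $K(R/Z)=1$, so $R=Z$ by (\ref{positive}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{allp}}
Let $\Ff$ be a $Qd(p)$-free fusion system on $S$. Call a subgroup $Q$ of $S$ {\it bad} if it is centric and $N_\Ff(Q)\not\subseteq N_\Ff(W)$. All $\Ff$-automorphisms of a centric subgroup which is not bad lie in $N_\Ff(W)$. So by Theorem \ref{alperin} it suffices to show that no subgroup is bad. The group $S$ is not bad, since $W$ is characteristic in $S$.

Suppose that bad subgroups exist. Choose one, $Q$, with $|N_S(Q)|$ maximal and, subject to this, with $|Q|$ maximal. Put $T=N_S(Q)$. As $Q\ne S$, we have $Q<T$.

\medskip
{\it Step 1: The subgroup $Q$ is fully normalized.}

A subgroup $P$ of $S$ with $|P|\ge|T|$ satisfies $|N_S(P)|\ge|T|$ and $|P|>|Q|$, so it is not bad. By Theorem \ref{alperin}, every $\varphi\in\Hom_\Ff(T,S)$ therefore lies in $N_\Ff(W)$. By Lemma \ref{basic}(a), choose such a $\varphi$ with $\varphi(Q)$ fully normalized. Then $\varphi(Q)$ is bad by Lemma \ref{transport}. Hence $|N_S(\varphi(Q))|\le|N_S(Q)|$, and $Q$ is fully normalized as well.

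\medskip
We can now form the group $L=L_Q$ of Theorem \ref{model}. A normal $p$-subgroup $X$ of $L$ is a normal subgroup of $T$, and any conjugation map $c_g:P\to R$, with $g\in L$ and $P,R\le T$, extends to $c_g:PX\to RX$. Thus
\begin{equation}\label{inclusion}
N_\Ff(Q)=\Ff_T(L)\subseteq N_\Ff(X).
\end{equation}
In particular, every normal $p$-subgroup of $L$ which is centric is bad.

\medskip
{\it Step 2: We have $Q=O_p(L)$ and $L\in\Gg(T)$.}

The subgroup $O_p(L)$ contains $Q$, so it is centric and hence bad. As it is normalized by $T$, the choice of $Q$ gives $O_p(L)=Q$. Thus $Q$ is radical, and $L$ is $Qd(p)$-free by Definition \ref{free}. Since $L$ has characteristic $p$ and Sylow $p$-subgroup $T$, it belongs to $\Gg(T)$.

\medskip
{\it Step 3: We have $T=S$.}

Let $X=K(T)$. By Step 2, $X\trianglelefteq L$ and so $X\le O_p(L)=Q$. By Proposition \ref{selfcent}, $C_T(X)\le X$. Lemma \ref{centric} now shows that $X$ is centric, and hence bad. So $|N_S(X)|\le|T|$. But $X$ is characteristic in $T$, which gives $N_S(T)\le N_S(X)$. Therefore $N_S(T)=T$, that is, $T=S$.

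\medskip
By Steps 2 and 3, $L\in\Gg(S)$, so $W\trianglelefteq L$ by hypothesis. Taking $X=W$ in (\ref{inclusion}) shows that $Q$ is not bad, a contradiction.\qed

\subsection*{Proof of Theorem \ref{main}}
Let $p=2$ and let $W(S)$ be Stellmacher's subgroup, as in Theorem \ref{groups}. It is nontrivial, characteristic in $S$ and normal in all members of $\Gg(S)$. Since $Qd(2)\cong\Sigma_4$, Theorem \ref{allp} applies with $W=W(S)$.\qed

\begin{rem}
Theorem \ref{allp} also applies with $W=K(S)$. This subgroup is centric in every fusion system on $S$, by Proposition \ref{selfcent} and Lemma \ref{basic}(b). So a single characteristic subgroup of $S$ is normal and centric in all $Qd(p)$-free fusion systems on $S$. In particular, we recover the known fact that each of these is the fusion system of a group in $\Gg(S)$. Indeed, let $Q\trianglelefteq S$ be maximal among the centric subgroups with $\Ff=N_\Ff(Q)$. Then $\Ff=\Ff_S(L_Q)$, and maximality gives $Q=O_p(L_Q)$, so $L_Q$ is $Qd(p)$-free.
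\end{rem}

%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%

We record the two results on finite groups which were used without proof. The first is the same input as in \cite{kl,os}.

\begin{thm}[Glauberman, Stellmacher]\label{groups}
Let $p$ be a prime and let $S\ne1$ be a finite $p$-group. There is a characteristic subgroup $W(S)\ne1$ of $S$ such that $W(S)\trianglelefteq G$ whenever $G$ is a $Qd(p)$-free finite group with Sylow $p$-subgroup $S$ and $C_G(O_p(G))\le O_p(G)$.
\end{thm}

For odd $p$ one can take the center of the subgroup $J(S)$ generated by the abelian subgroups of $S$ of maximal order \cite{gl68}. For $p=2$ this is the main theorem of \cite{st96}. The statement there carries a further condition on the simple sections of $G$, which follows from the other hypotheses by work of Glauberman \cite[Chapter II]{gl77}. For the statement as given here, see also Flavell and Stellmacher \cite{fs}. The proof of Theorem \ref{allp} uses Theorem \ref{groups} only through (\ref{positive}).

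\begin{lem}[{\cite[8.2.7]{ks}}]\label{coprime}
If a finite $p'$-group $A$ acts on a finite $p$-group $P$, then $[P,A,A]=[P,A]$. In particular, $[P,A,A,A]=1$ implies $[P,A]=1$.
\end{lem}

\end{document}
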